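\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abc}{\mathcal{ABC}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the structure theorem for large ABC-minimal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Hosseini, Mohar and Ahmadi proved that a large tree minimizing the atom-bond connectivity (ABC) index consists, up to a bounded number of vertices, of a root joined to copies of one particular branch on 365 vertices. They deduced that the minimum over trees of order $n$ is $c_0n+O(1)$, where $c_0\approx 0.67737178$. The existing proofs exclude other configurations one at a time, with the help of a computer. We give a self-contained proof based on a single inequality for a vertex and its sons. For all sufficiently large $n$, it identifies the unique minimal tree and gives its index up to an error $O(1/n)$.
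\end{abstract}

\section{Introduction}

A topological index condenses the graph of a molecule into one number, which can be compared with measured properties of the compound. Estrada, Torres, Rodr\'iguez and Gutman \cite{ETRG} proposed such an index to model the heat of formation of alkanes. Writing $d_v$ for the degree of a vertex $v$, their \emph{atom-bond connectivity index} of a graph $G$ is
$$\abc(G)=\sum_{uv\in E(G)} f(d_u,d_v),\qquad\text{where}\quad f(x,y)=\sqrt{\frac{x+y-2}{xy}}.$$
Let $\gamma_n$ be the smallest ABC index of a tree of order $n$. The trees attaining it are called \emph{ABC-minimal}.

Finding these trees took a long time. The early candidates \cite{GF} had a single vertex of high degree, surrounded mostly by $B_3$-branches (see Section \ref{sect:2} for definitions). Ahmadi, Dimitrov, Gutman and Hosseini \cite{ADGH} found that it pays to group the $B_3$-branches into $C_k$-branches. Hosseini, Mohar and Ahmadi \cite[Theorem 5.3 and Corollary 5.4]{HMA} then proved that, apart from $O(1)$ vertices, a minimal tree consists of a root and $C_{52}$-branches, and that $\gamma_n=c_0n+O(1)$ with
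$$c_0=\frac{1+26\sqrt{55}+156\sqrt{106}}{365\sqrt{53}}=0.677371779902\ldots$$
Their proof is a long sequence of local modifications of the tree. It draws on earlier structural papers such as \cite{Dim}, on the list of minimal trees of order at most 1100, and on several computer searches. Dimitrov and Du \cite{DD} went further with modifications of the same kind. They showed that a large minimal tree has only $C_k$- and $C_{k+1}$-branches at its root, and they determined the minimal trees of every order by computation. This development is surveyed in \cite{DDsurvey}.

Here we prove the theorem of Hosseini, Mohar and Ahmadi from the definition of the index, in the following exact form (Theorem \ref{thm:main}). Let $j$ be the integer with $-218\le j\le146$ and $7j\equiv n-1\pmod{365}$. If $n$ is sufficiently large, then there is just one ABC-minimal tree of order $n$. All branches at its root are $C_{52}$-branches, except for $j$ copies of $C_{53}$ when $j>0$, or $|j|$ copies of $C_{51}$ when $j<0$. The statements of \cite{HMA} are recovered in Section \ref{sect:5}, where we also correct one additive constant in their bound on the degree of the root. In view of \cite{HMA,DD}, our contribution is the proof and not the description of the trees.

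The proof never modifies a tree. We write $\abc(T)-c_0(n-1)$ as a term belonging to the root plus a sum of nonnegative charges, one for each other vertex. A vertex whose sons have the wrong degrees has charge at least $0.0025$ (Lemma \ref{lem:charge}). On the other hand, comparison with one explicit tree shows that the charges of a large minimal tree add up to less than $0.00236$ (Lemma \ref{lem:total}). So no such vertex exists, and convexity together with a congruence finishes the argument. The numerical work consists of evaluating a few explicit expressions, which can be done on a calculator.

The idea of correcting a linear bound for a rooted branch by a term depending on the degree of its top vertex is not new. Balister, Bollob\'as and Gerke \cite{BBG} used it for the generalized Randi\'c index, and our function $p$ is a correction of this kind. It can also be regarded as a dual solution of a linear program; see Ba\v{s}i\'c \cite{Basic} for duality arguments on trees of given maximum degree. Mohar \cite{Mohar} treated the ABC index of trees with a given number of leaves, by local modifications and by distributing the index among the leaves. His answer depends on a residue class in the same way as the one above.

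\section{Basic tools}
\label{sect:2}

Every tree $T$ is rooted at a vertex $R$ of maximum degree. For $v\ne R$, the \emph{branch} $T_v$ consists of $v$ and its descendants. Degrees are always taken in $T$, so $v$ has $d_v-1$ sons. As in \cite{HMA}, $T_v$ is a \emph{$B_3$-branch} if $v$ has three sons, each having a leaf as its only son. It is a \emph{$C_k$-branch} if $v$ has $k$ sons, each being the top vertex of a $B_3$-branch; we use this name only for $k\ge5$. These branches have $7$ and $7k+1$ vertices, respectively.

An edge with an end of degree 2 contributes $s=1/\sqrt2$ to the index. The constant $c_0$ is the limiting contribution per vertex of a $C_{52}$-branch whose father has very large degree:
\begin{equation}\label{eq:c0}
365\,c_0=\tfrac1{\sqrt{53}}+52f(53,4)+312\,s.
\end{equation}
We also put
$$a=2(s-c_0)\approx0.059470003,\qquad \beta=\tfrac12+6s-7c_0\approx0.001038227805,\qquad \delta=0.0025.$$

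Two auxiliary functions will be needed. The first one is
$$g(x,y)=f(x,y)-\frac1{\sqrt y}.$$

\begin{lemma}\label{lem:g}
{\rm (a)} For $x,y\ge2$, the function $g(x,y)$ is nonnegative, nonincreasing in $x$ and nondecreasing in $y$, while $(x-1)g(x,y)$ is nondecreasing in $x$.

{\rm (b)} For $x\ge1$ we have $g(x,1)\ge-1/x$ and $g(x,4)\le 1/(2x)$.

{\rm (c)} For fixed $y$ we have $x\,g(x,y)=\frac{y-2}{2\sqrt y}+O(1/x)$.
\end{lemma}

\begin{proof}
Since $f(x,y)^2=\frac1y+\frac1x\bigl(1-\frac2y\bigr)$ and $f$ is symmetric, $f$ is nonincreasing in both variables for $x,y\ge2$. The same identity gives
$$x\,g(x,y)=\frac{1-2/y}{f(x,y)+1/\sqrt y}.$$
For $x,y\ge2$ this fraction is nonnegative and nondecreasing in both variables, and it remains so after multiplication by $1-1/x$. This proves (a). Parts (b) and (c) follow from the displayed formula, using $f(x,1)\ge0$, $f(x,4)\ge\frac12$ and $f(x,y)=1/\sqrt y+O(1/x)$.
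\end{proof}

The second function will measure the cost of a $C_{x-1}$-branch:
$$F(x)=\frac1{\sqrt x}-c_0+(x-1)\bigl(g(x,4)+\beta\bigr).$$
Equation (\ref{eq:c0}) says that $F(53)=0$. We need four other values, given here with the last digit rounded.
$$
\begin{array}{c|c|c|c}
x & 1/\sqrt x & g(x,4)+\beta & F(x)\\ \hline
40 & 0.158113883008 & 0.013385766103 & 0.002786981\\
52 & 0.138675049056 & 0.010562893170 & 0.000010821\\
54 & 0.136082763488 & 0.010213305022 & 0.000016150\\
70 & 0.119522860933 & 0.008130780642 & 0.003174945
\end{array}
$$
Let $\eps_-=F(52)$, $\eps_+=F(54)$ and
$$\psi(t)=\max\{\eps_+t,\,-\eps_-t\}.$$
The function $\psi$ is nonnegative and subadditive. The table shows that, for an integer $t$,
\begin{equation}\label{eq:window}
\psi(t)<0.00236\quad\Longleftrightarrow\quad -218\le t\le146.
\end{equation}
This range contains exactly 365 integers.

\begin{lemma}\label{lem:F}
There is a constant $\kappa>0$ such that the following holds for all integers $d\ge6$.

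{\rm (a)} $F(d)=\psi(d-53)$ if $|d-53|\le1$, and $F(d)\ge\psi(d-53)+\kappa$ otherwise.

{\rm (b)} $F(d)>\delta$ if $d\le40$ or $d\ge70$.
\end{lemma}

\begin{proof}
Up to a linear function, $F(x)$ equals $x^{-1/2}+\frac12(x-1)\sqrt{1+2/x}$. Hence
$$F''(x)=\frac{3}{4x^{5/2}}\left(1-\frac{2(x+1)}{(x+2)^{3/2}}\right),$$
which is positive for $x\ge2$ because $\sqrt{x+2}\ge2$. The strictly convex function $F(53+t)-\eps_+t$ vanishes at $t=0$ and $t=1$, so it is positive and increasing for $t\ge2$. The same is true of $F(53-t)-\eps_-t$ for $2\le t\le47$. This proves (a). It also shows that $F(d)$ increases as the integer $d$ moves away from 53, so (b) follows from the table.
\end{proof}

\section{Irregular vertices carry a large charge}
\label{sect:3}

Define $p(y)$ and $\eta(y)=1/\sqrt y-p(y)$ for positive integers $y$ as follows.
$$
\begin{array}{c|cccccc}
y & 1 & 2 & 3 & 4 & 5 & y\ge6\\ \hline
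p(y) & c_0 & 2c_0-s & 0.561 & c_0-3a & 0.443 & 1/\sqrt y\\
\eta(y) & 0.3226\ldots & a & 0.0163\ldots & \beta & 0.0042\ldots & 0
\end{array}
$$
The function $p$ is decreasing. Put
$$q(x,y)=f(x,y)-p(y)=g(x,y)+\eta(y),$$
and define the \emph{charge} of a vertex $v\ne R$ by
$$\sigma(v)=p(d_v)-c_0+\sum_{u\text{ son of }v}q(d_v,d_u).$$
The values $p(1)$, $p(2)$ and $p(4)$ are chosen so that all charges in a $B_3$-branch vanish. The values $p(3)$ and $p(5)$ are round numbers for which the next lemma holds.

A vertex $v\ne R$ is \emph{regular} if one of the following holds, and \emph{irregular} otherwise:
\begin{itemize}
\item $v$ is a leaf;
\item $d_v=2$ and the son of $v$ is a leaf;
\item $d_v=4$ and all sons of $v$ have degree 2;
\item $d_v\ge6$ and all sons of $v$ have degree 4.
\end{itemize}
The following lemma applies to every tree, minimal or not.

\begin{lemma}\label{lem:charge}
A regular vertex of degree $d$ has charge $0$ if $d\le4$, and charge $F(d)\ge0$ if $d\ge6$. An irregular vertex has charge at least $\delta$.
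\end{lemma}

\begin{proof}
Let $d=d_v$. A leaf has charge $p(1)-c_0=0$. If $d=2$ and the son of $v$ has degree $y$, then $\sigma(v)=c_0-p(y)$. This is $0$ for $y=1$, and at least $c_0-p(2)=a/2>\delta$ for $y\ge2$.

From now on $d\ge3$, and we use Lemma \ref{lem:g}(a) without further mention. We have
\begin{equation}\label{eq:small}
q(d,1)\ge\sqrt{2/3}-c_0>0.13,\qquad q(d,2)=a,\qquad q(d,5)>q(d,4)+\delta,
\end{equation}
the last because $\eta(5)>\beta+\delta$. We also have
\begin{equation}\label{eq:large}
(d-1)\,q(d,y)\ge39\,g(40,6)>0.77\qquad\text{for } d\ge40,\ y\ge6.
\end{equation}

\emph{Case 1: $3\le d\le5$.} If all sons have degree 2, then $\sigma(v)=p(d)-c_0+(d-1)a$. For $d=3,4,5$ this equals $0.00256\ldots$, $0$ and $0.00350\ldots$, respectively. A son of degree $y\ne2$ contributes more than $0.07>a+\delta$ in place of $a$. Indeed, $q(d,1)>0.13$, $q(d,3)\ge q(5,3)>0.07$, and $q(d,y)\ge g(5,4)>0.09$ for $y\ge4$. This settles the case.

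\smallskip
A regular vertex with $d\ge6$ has charge $F(d)$ by the definition of $F$, and $F(d)\ge0$ by Lemma \ref{lem:F}(a). It remains to treat irregular vertices with $d\ge6$.

\smallskip
\emph{Case 2: $40\le d\le70$.} It suffices to show that $q(d,y)\ge q(d,4)+\delta$ for all $y\ne4$, since then $\sigma(v)\ge F(d)+\delta$. For $y\le3$ we have $q(d,y)>0.016$, whereas $q(d,4)\le q(40,4)<0.0134$. The value $y=5$ is covered by (\ref{eq:small}). For $y\ge6$, inequality (\ref{eq:large}) and Lemma \ref{lem:g}(b) give
$$q(d,y)-q(d,4)\ge\frac{0.77-0.5}{d}-\beta\ge\frac{0.27}{70}-\beta>\delta.$$

\emph{Case 3: $6\le d<40$ or $d>70$.} Let $H(y)=d^{-1/2}+(d-1)q(d,y)$. Then $\sigma(v)+c_0$ is the average of $H(d_u)$ over the sons $u$ of $v$. So it suffices to show that $H(y)\ge c_0+\delta$ for every $y$. Note that $c_0+\delta<0.68$.
\begin{itemize}
\item For $y\le2$ we have $H(y)\ge d^{-1/2}+(d-1)a$. This is increasing for $d\ge6$ and exceeds $0.7$ at $d=6$.
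\item For $y=3$ we use $(d-1)g(d,3)\ge5g(6,3)>0.23$ and $\eta(3)>0.016$. By the inequality of arithmetic and geometric means,
$$\tfrac12d^{-1/2}+\tfrac12d^{-1/2}+0.016\,d\ge3\sqrt[3]{0.004}>0.47.$$
Hence $H(3)>0.23+0.47-0.016>0.68$.
\item For $y\in\{4,5\}$ we have $H(y)\ge H(4)=c_0+F(d)>c_0+\delta$, by (\ref{eq:small}) and Lemma \ref{lem:F}(b).
\item For $y\ge6$ and $d>70$ we have $H(y)>0.77$ by (\ref{eq:large}). For $y\ge6$ and $d<40$ we have $H(y)\ge40^{-1/2}+5g(6,6)>0.15+0.59>0.68$.\qedhere
\end{itemize}
\end{proof}

\section{Branches at the root}
\label{sect:4}

Define the \emph{weight} of a branch $T_u$ and the \emph{total weight} of $T$ by
$$w(T_u)=\eta(d_u)+\sum_{v\in T_u}\sigma(v),\qquad W(T)=\sum_{u\text{ son of }R}w(T_u).$$

\begin{lemma}\label{lem:weight}
Let $T$ be a tree of order $n\ge2$.

{\rm (a)} We have
$$\abc(T)=c_0(n-1)+W(T)+\sum_{u\text{ \rm son of }R}g(d_R,d_u).$$

{\rm (b)} A $B_3$-branch has weight $\beta$, a $C_k$-branch has weight $F(k+1)$, and every other branch has weight at least $\delta$.
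\end{lemma}

\begin{proof}
(a) In the sum of the charges over $T_u$, the term $p(d_v)$ of each vertex $v\ne u$ cancels against the term $-p(d_v)$ in the charge of its father. Therefore
$$w(T_u)+g(d_R,d_u)=f(d_R,d_u)+\sum_{vv'\in E(T_u)}f(d_v,d_{v'})-c_0|V(T_u)|.$$
Now sum over the sons $u$ of $R$.

(b) By Lemma \ref{lem:charge}, all terms of $w(T_u)$ are nonnegative, and $w(T_u)\ge\delta$ if $T_u$ contains an irregular vertex. If $d_u\le2$, then $w(T_u)\ge\eta(d_u)>\delta$. If $d_u\ge3$ and all vertices of $T_u$ are regular, then $T_u$ is a $B_3$-branch or a $C_k$-branch, and Lemma \ref{lem:charge} gives the stated weights.
\end{proof}

We now introduce the tree that will turn out to be minimal. As 7 and 365 are coprime, there is exactly one integer $j=j(n)$ with
$$-218\le j\le146\qquad\text{and}\qquad 7j\equiv n-1\pmod{365}.$$
Let $r=(n-1-7j)/365$ and assume that $n$ is so large that $r>218$. Let $T^*_n$ be the tree with $r$ branches at its root, of which $r-|j|$ are $C_{52}$-branches and the other $|j|$ are $C_{53}$-branches if $j>0$ and $C_{51}$-branches if $j<0$. It has $1+365r+7j=n$ vertices, and $W(T_n^*)=\psi(j)$. With $L=\frac{51}{2\sqrt{53}}$, Lemmas \ref{lem:weight}(a) and \ref{lem:g}(c) give
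\begin{equation}\label{eq:candidate}
\abc(T_n^*)=c_0(n-1)+\psi(j)+L+O(1/n).
\end{equation}
Here and below, implied constants are absolute, and $o(1)$ denotes a function of $n$ alone that tends to zero.

\begin{lemma}\label{lem:total}
Every ABC-minimal tree $T$ of order $n$ satisfies $W(T)\le\psi(j)+o(1)$.
\end{lemma}

\begin{proof}
Let $S$ be the sum of $g(d_R,d_u)$ over the sons $u$ of $R$. Since $\abc(T)\le\abc(T_n^*)$, we have
\begin{equation}\label{eq:budget}
W(T)+S\le\psi(j)+L+O(1/n).
\end{equation}
By Lemma \ref{lem:g}, each term of $S$ is at least $-1/d_R$. Thus $S\ge-1$ and $W(T)=O(1)$.

We claim that $d_R\to\infty$. The number $m$ of irregular vertices is at most $W(T)/\delta=O(1)$. A path leading away from $R$ has at most four consecutive regular vertices, since their degrees form a segment of a sequence $d,4,2,1$ with $d\ge6$. So all vertices are within distance $5m+4$ of $R$. As $R$ has maximum degree, $n\le(d_R+1)^{5m+4}$, which proves the claim.

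By Lemmas \ref{lem:weight}(b) and \ref{lem:F}(a), every branch other than $C_{52}$ has weight at least $\eps_-$. Hence all but at most $W(T)/\eps_-=O(1)$ sons of $R$ have degree 53, and Lemma \ref{lem:g}(c) yields
$$S\ge\bigl(d_R-O(1)\bigr)\,g(d_R,53)-O(1/d_R)\ge L-o(1).$$
Substituting this into (\ref{eq:budget}) proves the lemma.
\end{proof}

\section{The structure of large minimal trees}
\label{sect:5}

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, the tree $T_n^*$ is the only ABC-minimal tree of order $n$, up to isomorphism.
\end{theorem}

\begin{proof}
Let $T$ be ABC-minimal of order $n$. Since $j$ takes only finitely many values, Lemma \ref{lem:total} and (\ref{eq:window}) show that $W(T)<0.00236<\delta$ when $n$ is large. By Lemma \ref{lem:weight}(b), every branch at the root is a $B_3$-branch or a $C_k$-branch.

For a son $u$ of $R$, put $t_u=1$ if $T_u$ is a $B_3$-branch and $t_u=k-52$ if it is a $C_k$-branch. In both cases $|V(T_u)|\equiv7t_u\pmod{365}$. Also $w(T_u)\ge\psi(t_u)$, by Lemma \ref{lem:F}(a) and because $\beta>\eps_+$. So the sum $t=\sum_ut_u$ satisfies $7t\equiv n-1\pmod{365}$ and
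\begin{equation}\label{eq:chain}
\psi(t)\le\sum_u\psi(t_u)\le W(T).
\end{equation}
In particular $\psi(t)<0.00236$, and (\ref{eq:window}) forces $t=j$. By Lemma \ref{lem:total}, the two ends of (\ref{eq:chain}) now differ by at most $o(1)$.

A branch at the root other than $C_{51}$, $C_{52}$ and $C_{53}$ would create a gap of at least $\min\{\kappa,\beta-\eps_+\}$ in the second inequality of (\ref{eq:chain}). If both $C_{51}$ and $C_{53}$ occurred, there would be a gap of at least $\eps_-+\eps_+$ in the first. Neither is possible for large $n$. As $t=j$, we conclude that $T$ is isomorphic to $T_n^*$.
\end{proof}

The structural statements of \cite{HMA} can now be read off from $T_n^*$.

\begin{corollary}\label{cor:structure}
Let $T$ be an ABC-minimal tree of sufficiently large order $n$. Then
$$\frac{n-1023}{365}\le d_R\le\frac{n+1525}{365}.$$
All branches at $R$ are $C_{52}$-branches, apart from either at most $218$ copies of $C_{51}$ or at most $146$ copies of $C_{53}$. Thus the removal of $O(1)$ vertices leaves a root with $\lfloor n/365\rfloor-O(1)$ branches, all of them $C_{52}$. The radius of $T$ is $4$, every vertex other than $R$ has degree at most $54$, and at most $219$ vertices have a degree outside $\{1,2,4,53\}$.
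\end{corollary}

Theorem 5.3 of \cite{HMA} allows 364 copies of $C_{51}$ or $C_{53}$, one further $C_l$-branch, and the deletion of 63 vertices. The corollary lowers the first allowance and dispenses with the other two. It also improves the lower bound $n/365-13-o(1)$ given there for the degree of the root.

The upper bound on this degree is stated in \cite{HMA} as $n/365+1+o(1)$, and this constant has to be corrected. When $j=-218$, the root of the unique minimal tree has degree $(n+1525)/365$, and deleting 63 vertices cannot remove any of its branches. The best possible constant is therefore $1525/365\approx4.18$.

Finally, Theorem \ref{thm:main} and (\ref{eq:candidate}) give the minimum itself.

\begin{corollary}\label{cor:gamma}
We have
$$\gamma_n=c_0(n-1)+\frac{51}{2\sqrt{53}}+\psi\bigl(j(n)\bigr)+O(1/n),$$
where $0\le\psi(j(n))<0.00236$. In particular, $\gamma_n=c_0n+O(1)$.
\end{corollary}

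This contains the estimate $\bigl|\gamma_n-c_0n-\frac{51}{2\sqrt{53}}\bigr|\le365c_0+O(1/n)$ of \cite[Corollary 5.4]{HMA}.

Like Theorem 5.3 of \cite{HMA}, Theorem \ref{thm:main} is an asymptotic statement, and we have not computed the order from which it holds. The proof in \cite{HMA} works with $n\ge1078940$, but near that order a tree made mostly of $C_{51}$-branches can still beat $T_n^*$. For $n=1078941$, the quantity $\abc(T)-c_0(n-1)$ is $3.487\ldots$ for $T_n^*$, which has 2956 copies of $C_{52}$, and $3.485\ldots$ for the tree with 2920 copies of $C_{51}$ and 92 copies of $C_{52}$. For the minimal trees of any particular order, see \cite{DD}.

\begin{thebibliography}{99}

\bibitem{ADGH}
M.~B. Ahmadi, D. Dimitrov, I. Gutman, S.~A. Hosseini,
Disproving a conjecture on trees with minimal atom-bond connectivity index,
{\it MATCH Commun. Math. Comput. Chem.} {\bf 72} (2014) 685--698.

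\bibitem{BBG}
P. Balister, B. Bollob\'as, S. Gerke,
The generalized Randi\'c index of trees,
{\it J. Graph Theory} {\bf 56} (2007) 270--286.

\bibitem{Basic}
M. Ba\v{s}i\'c,
A unified linear programming approach for maximizing vertex-degree-based indices of trees,
arXiv:2610.20364.

\bibitem{Dim}
D. Dimitrov,
On structural properties of trees with minimal atom-bond connectivity index,
{\it Discrete Appl. Math.} {\bf 172} (2014) 28--44.

\bibitem{DD}
D. Dimitrov, Z. Du,
Complete characterization of the minimal-ABC trees,
arXiv:2110.14712.

\bibitem{DDsurvey}
D. Dimitrov, Z. Du,
The ABC index conundrum's complete solution,
{\it MATCH Commun. Math. Comput. Chem.} {\bf 91} (2024) 5--38.

\bibitem{ETRG}
E. Estrada, L. Torres, L. Rodr\'iguez, I. Gutman,
An atom-bond connectivity index: modelling the enthalpy of formation of alkanes,
{\it Indian J. Chem.} {\bf 37A} (1998) 849--855.

\bibitem{GF}
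I. Gutman, B. Furtula,
Trees with smallest atom-bond connectivity index,
{\it MATCH Commun. Math. Comput. Chem.} {\bf 68} (2012) 131--136.

\bibitem{HMA}
S.~A. Hosseini, B. Mohar, M.~B. Ahmadi,
The evolution of the structure of ABC-minimal trees,
arXiv:1804.02098. (Statements and their numbers are quoted from the arXiv text.)

\bibitem{Mohar}
B. Mohar,
The structure of ABC-minimal trees with given number of leaves,
arXiv:1706.02891.

\end{thebibliography}

\end{document}
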